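# A one-switching proof of the percolation threshold for dense random graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lichev, Mitsche and Perarnau proved a threshold theorem for bond percolation on a uniformly random graph with an arbitrary degree sequence. We give a one-page proof from first principles. It uses a single probability-preserving injection and the fact that an $n$-vertex graph has fewer than $n$ bridges. It also gives an explicit bound: in expectation, one component contains all but $40n/(pd)$ of the vertices of degree at least $d$. A variant of the argument determines the order of the largest component up to $o(n)$ whenever the mean degree after percolation tends to infinity.

## 1. Introduction

Let $(d_v)_{v\in[n]}$ be positive integers with sum $m$. Let $\mathcal G$ be the set of simple graphs on $[n]$ with these degrees, assumed nonempty. Choose $G\in\mathcal G$ uniformly at random. Independently declare each edge of $G$ *open* with probability $p$ and *closed* otherwise. Let $H$ be the spanning subgraph formed by the open edges.

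The components of $H$ are called *clusters*. We write $a\leftrightarrow b$ if $a$ and $b$ lie in the same cluster, and $L_1$ for the order of a largest cluster. "Neighbour" always means neighbour in $G$. For $d>0$, put
$$
S=\{v:d_v\ge d\},\qquad R=\min\{|S\setminus C|: C\text{ is a cluster}\}.
$$
In asymptotic statements the degrees, $d$ and $p$ may depend on $n$, and *a.a.s.* means with probability tending to $1$.

The following is the main theorem of Lichev, Mitsche and Perarnau [9, Theorem 1.1].

**Theorem 1.** *Suppose that $|S|=\delta n+o(n)$ for some $\delta\ge0$.*

*(a) If $pd\to0$, then a.a.s. $L_1\le\delta n+o(n)$.*

*(b) If $pd\to\infty$, then a.a.s. $R=o(n)$. Hence $L_1\ge\delta n-o(n)$ and, if $\delta>0$, one cluster contains a $(1-o(1))$-proportion of $S$.*

The last clause can fail when $\delta=0$, as noted in [9, Remark 1.3]. For a simple example, take $p=1$ and $n$ even, with two vertices of degree $d=\lfloor n^{1/4}\rfloor$ and all others of degree $1$. The two vertices share a cluster only if they are adjacent, and a direct count shows that the odds of this are $d^2/(n-2d)\to0$.

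### Previous work

For sparse degree sequences, percolation was analysed through the configuration model by Fountoulakis [4], Janson [6], and Bollobás and Riordan [1]. Fountoulakis, Joos and Perarnau [5] treated sequences of bounded average degree without convergence assumptions. Joos, Perarnau, Rautenbach and Reed [7] determined, for essentially all sequences, when $G$ itself has a giant component.

The only proof of Theorem 1 that I know of is the one in [9]. There, part (a) is deduced from a finer estimate proved with Talagrand's inequality. Part (b) takes four steps:

1. Peel $G$ down to a subgraph of large minimum degree, and bound the number of vertices of $S$ that are lost ([9, Lemma 2.2]).
2. Show that this subgraph is still uniform given its degrees ([9, Remark 2.3]).
3. Prove a large-deviation bound for the size of a cut. This discards two kinds of exceptional vertices, counts switchings in both directions and iterates the resulting inequality ([9, Lemma 4.1]).
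4. Take union bounds over exponentially many cuts, first for the graph and then for the percolation.

### What is new

The proof given here uses none of these four steps and no concentration inequality. It yields the following non-asymptotic form of part (b).

**Theorem 2.** *For every degree sequence, every $d>0$ and every $p\in(0,1]$,*
$$
\mathbb E R\le \frac{40n}{pd}.
$$

The idea is as follows. In any graph, few edges are expected to join different clusters. On the other hand, two closed edges inside different clusters can usually be switched into two edges joining those clusters. This leaves $H$, and hence the probability of the outcome, unchanged. So two random vertices of $S$ must usually lie in the same cluster.

**Section 2 contains the complete proofs of Theorems 1 and 2.** The rest of the paper is supplementary. Section 3 uses the same switching to prove the following sharper result, which appears to be new.

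**Theorem 3.** *If $pm/n\to\infty$, then a.a.s.*
$$
L_1=\sum_{u\in[n]}\bigl(1-(1-p)^{d_u}\bigr)+o(n).
$$

This reduces the linear-jump theorem [9, Theorem 1.7], which has a separate and much longer proof there, to a few lines of calculus. The appendix recovers the exponentially small failure probabilities mentioned in [9, Remark 1.4].

### Sources of the ingredients

Switchings in random graphs go back to McKay [10]. They are combined with the scarcity of small edge cuts in [7], and closed edges are switched in the proof of [9, Theorem 1.7]. Lemma 4 below is an unweighted form of the sampling lemma of Karger, Klein and Tarjan [8]. Its proof is the standard comparison of open and closed pivotal edges; compare [2, 3]. No result from these papers is assumed.

## 2. The proof

Call an edge of $G$ *crossing* if its ends lie in different clusters.

**Lemma 4.** *For every fixed graph $G$ on $n$ vertices, the expected number of crossing edges is at most $n(1-p)/p$.*

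*Proof.* Let $q_e$ be the probability that the ends of the edge $e$ are not connected in $H-e$. This event is independent of the state of $e$. So $e$ is crossing with probability $(1-p)q_e$, and it is a bridge of $H$ with probability $pq_e$. The bridges of $H$ form a forest, so $\sum_e pq_e\le n$. ∎

**Proof of Theorem 2.** We may assume $S\neq\emptyset$. Increasing $p$ only merges clusters, so it suffices to prove that $\mathbb ER\le20n/(pd)$ for $p\le1/2$.

Given $G$, and independently of $H$, choose two independent pairs $(u,x)$ and $(v,y)$. Each consists of a uniform vertex of $S$ followed by a uniform neighbour of that vertex. An outcome $(G,H,u,x,v,y)$ has probability
$$
\frac{p^{e(H)}(1-p)^{m/2-e(H)}}{|\mathcal G|\,|S|^2\,d_ud_v},
\tag{1}
$$
where $e(H)$ is the number of open edges. This depends only on $H$, $u$ and $v$. We estimate from both sides the probability of the event
$$
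A=\{u\not\leftrightarrow v,\text{ and the edges }ux\text{ and }vy\text{ are closed}\}.
$$

*Lower bound.* Every cluster misses at least $R$ vertices of $S$, so $\mathbb P(u\not\leftrightarrow v)\ge\mathbb ER/|S|$. Given $G,u,x,v,y$, consider the event that $u$ and $v$ are not connected in $H-ux-vy$. It contains the event $u\not\leftrightarrow v$, and it is independent of the states of $ux$ and $vy$. Therefore
$$
\mathbb P(A)\ge(1-p)^2\,\mathbb P(u\not\leftrightarrow v)\ge(1-p)^2\,\frac{\mathbb ER}{|S|}.
\tag{2}
$$

*Upper bound.* Given $G$ and $H$, each of the four ordered pairs
$$
(u,x),\quad(v,y),\quad(u,y),\quad(v,x)
$$
takes any prescribed value with probability at most $1/(|S|d)$. Indeed, its first coordinate is uniform on $S$, and given $u$ and $v$ its second coordinate is uniform on a set of at least $d$ vertices. Every edge has two orientations. So, by Lemma 4, each of the four pairs is a crossing edge with probability at most
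$$
\theta=\frac{2n(1-p)}{pd\,|S|}.
$$
Let $B$ be the event that at least one of them is a crossing edge. Then $\mathbb P(B)\le4\theta$.

Take an outcome in $A\setminus B$. The edges $ux$ and $vy$ are not crossing, so $u,x$ lie in one cluster and $v,y$ lie in another. In particular, the four vertices are distinct. Neither $uy$ nor $vx$ is an edge of $G$, since it would be crossing. We can therefore switch:
$$
(G,H,u,x,v,y)\longmapsto(G-ux-vy+uy+vx,\;H,\;u,y,v,x).
\tag{3}
$$
The new graph belongs to $\mathcal G$, and it contains $H$ because the deleted edges were closed. So the image is again an outcome.

The map is injective, since the same formula undoes it, and it preserves probability by (1). In the image, the first sampled edge is crossing. Hence $\mathbb P(A\setminus B)\le\theta$, and so $\mathbb P(A)\le5\theta$.

Comparing with (2) gives
$$
\mathbb ER\le\frac{5\theta|S|}{(1-p)^2}=\frac{10n}{(1-p)pd}\le\frac{20n}{pd}.\qquad∎
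$$

**Proof of Theorem 1.** (a) Let $Y$ count the vertices outside $S$ that are incident to an open edge. Then $L_1\le|S|+Y+1$ and $\mathbb EY\le pdn$. By Markov's inequality, $Y\le n\sqrt{pd}=o(n)$ with probability at least $1-\sqrt{pd}$.

(b) By Theorem 2 and Markov's inequality, $R\le n/\sqrt{pd}=o(n)$ with probability at least $1-40/\sqrt{pd}$. Some cluster contains $|S|-R$ vertices of $S$, which gives the remaining assertions. ∎

The same argument shows that one cluster a.a.s. contains a $(1-o(1))$-proportion of $S$ whenever $pd|S|/n\to\infty$, even if $|S|=o(n)$.

## 3. The order of the largest cluster

We now apply the switching (3) with a different choice of the two edges. We need one more observation.

Fix $G$ and two vertices $a,w$. Let $T(a,w)$ be the number of neighbours of $a$ in the cluster of $w$. For $0<p<1$ and $t\ge0$,
$$
\mathbb P\bigl(a\not\leftrightarrow w,\ T(a,w)\ge t\bigr)\le(1-p)^t,
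\qquad
\mathbb E\bigl[T(a,w)\mathbf 1_{a\not\leftrightarrow w}\bigr]\le\frac{1-p}{p}.
\tag{4}
$$
This is trivial for $a=w$. Otherwise reveal $H-a$, and suppose that the component of $w$ in it contains $k$ neighbours of $a$. Then $a\not\leftrightarrow w$ has conditional probability $(1-p)^k$, and on that event $T(a,w)=k$. Both bounds follow, the second because $kp(1-p)^{k-1}\le1$.

**Proof of Theorem 3.** First let $0<p<1$, and put $\eta=n(1-p)/(pm)$. Fix a vertex $u$. Given $G$, choose a uniform neighbour $x$ of $u$, and choose $(v,y)$ uniformly among the $m$ oriented edges. Make these choices independently of each other and of $H$. The probability of an outcome now depends only on $H$.

Consider the following three events.

- $B_1$: the edge $vy$ is crossing. By Lemma 4, $\mathbb P(B_1)\le2\eta$.
- $B_2$: $v\leftrightarrow y$, and $uy$ is a crossing edge. Given $G$ and $H$, this holds for at most $\sum_wT(u,w)\mathbf 1_{u\not\leftrightarrow w}$ choices of $(v,y)$. By (4), $\mathbb P(B_2)\le\eta$.
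- $B_3$: $v\leftrightarrow y$, and $xv$ is a crossing edge. After conditioning on $G$ and $x$, the same argument gives $\mathbb P(B_3)\le\eta$.

Let $A$ be the event that $u\not\leftrightarrow v$, $x\not\leftrightarrow v$, and $ux$ and $vy$ are closed. On $A\setminus(B_1\cup B_2\cup B_3)$, the vertices $v,y$ lie in a cluster containing neither $u$ nor $x$, and $uy$ and $vx$ are not edges. So (3) maps this event injectively into $B_1$, preserving probability. Thus $\mathbb P(A)\le6\eta$. The argument for (2) then gives
$$
\mathbb P(u\not\leftrightarrow v,\ x\not\leftrightarrow v)\le\frac{6\eta}{(1-p)^2}=\frac{6n}{p(1-p)m}.
$$

Let $0<\varepsilon\le1/2$. If $T(u,v)<(1-\varepsilon)d_u$, then, given $G$, $H$ and $v$, we have $x\not\leftrightarrow v$ with probability at least $\varepsilon$. The case $T(u,v)\ge(1-\varepsilon)d_u$ is covered by (4). Hence
$$
\mathbb P(u\not\leftrightarrow v)\le(1-p)^{(1-\varepsilon)d_u}+\frac{6n}{\varepsilon p(1-p)m}.
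\tag{5}
$$

Now let $p\in(0,1]$ satisfy $pm/n\to\infty$. Put $\varepsilon=(n/(pm))^{1/3}$, which tends to $0$, and $q=(1-\varepsilon)p$. Then $q(1-q)\ge\varepsilon p/2$. By the weighted AM–GM inequality and then the convexity of $z\mapsto z^{d_u}$,
$$
(1-q)^{(1-\varepsilon)d_u}\le(1-q)^{d_u}+\varepsilon\le(1-p)^{d_u}+2\varepsilon.
$$
The left side of (5) is nonincreasing in $p$. Applying (5) with $q$ in place of $p$ therefore gives
$$
\mathbb P(u\not\leftrightarrow v)\le(1-p)^{d_u}+14\varepsilon.
$$
Write $F(p)=\sum_u(1-(1-p)^{d_u})$. Summing over $u$, the cluster of $v$ has expected order at least $F(p)-14\varepsilon n$. So $\mathbb EL_1\ge F(p)-o(n)$.

Let $N$ count the non-isolated vertices of $H$, so that $\mathbb E[N\mid G]=F(p)$. The variable $N+1-L_1$ is nonnegative and has mean $o(n)$. Hence a.a.s. $L_1=N+o(n)$.

Finally, given $G$, the events that distinct vertices $a$ and $b$ are isolated are independent unless $ab$ is an edge. In that case their covariance is $p(1-p)^{d_a+d_b-1}\le p(1-p)^{d_a}$. So
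$$
\operatorname{Var}N\le n+\sum_a d_a\,p(1-p)^{d_a}\le2n,
$$
and Chebyshev's inequality gives $N=F(p)+o(n)$ a.a.s. ∎

**Corollary 5** ([9, Theorem 1.7]). *Fix $\delta,\delta'>0$ and $c>1$. Let $D_2\ge1$, $D_1\ge cD_2$ and $d/D_1\to\infty$. Suppose that at least $\delta n$ vertices have degree in $[D_2,D_1)$, and at least $\delta'n$ vertices have degree at least $d$. Then a.a.s. $L_1$ increases by at least $Cn$ between $p_1=1/D_1$ and $p_2=1/D_2$, where $C=C(\delta,c)>0$.*

*Proof.* We may assume $c\le3/2$. Since $p_1m/n\ge\delta'd/D_1\to\infty$, Theorem 3 shows that the increase is a.a.s. $F(p_2)-F(p_1)+o(n)$. Every vertex makes a nonnegative contribution to $F(p_2)-F(p_1)$.

For a vertex of degree $k\in[D_2,D_1)$, put $t=\max(cp_1,1/k)$. Then $[t/c,t]\subseteq[p_1,p_2]$ and $1\le kt\le3/2$. The contribution of this vertex is at least
$$
\int_{t/c}^{t}k(1-z)^{k-1}\,dz\ge e^{-3}(1-1/c).
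$$
For $k=1$ this is immediate, and for $k\ge2$ it follows from $1-z\ge e^{-2z}$ on $[0,3/4]$. So any positive $C<e^{-3}(1-1/c)\delta$ works. ∎

## Appendix. Exponentially small failure probability

Theorem 1 asserts only that the failure probability tends to $0$, but [9, Remark 1.4] observes that it is exponentially small. For part (a), the number of open edges meeting $[n]\setminus S$ is dominated by a binomial variable of mean at most $pdn$. The usual binomial tail bound gives $\mathbb P(Y\ge2\varepsilon n)\le(epd/\varepsilon)^{\varepsilon n}$.

For part (b) we take a union bound over cuts, as in [9]. The four-pair count of Section 2 removes the need for peeling and for exceptional vertices.

**Proposition 6.** *For every integer $s\ge1$, we have $\mathbb P(R\ge2s)\le9\cdot2^n e^{-psd/12}$.*

*Proof.* Rounding up, we may assume that $d$ is an integer. Put $M=sd$.

Suppose $R\ge2s$. List the clusters in decreasing order of their number of vertices in $S$, and assign them alternately to two sets $U$ and $W$. Each set receives at least $s$ vertices of $S$, and no open edge joins them. It therefore suffices to fix a partition $(U,W)$ with $s$-element sets $U'\subseteq U\cap S$ and $W'\subseteq W\cap S$, and to show that this cut has no open edge with probability at most $9e^{-pM/12}$.

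Let $Z$ be the number of edges of $G$ in the cut. In a graph with $Z=k$, choose $u\in U'$ and $v\in W'$, and choose $x$ and $y$ among the $d$ lowest-labelled neighbours of $u$ and $v$ respectively. There are $M^2$ choices. Each of $ux,vy,uy,vx$ is an edge of the cut for at most $kM$ of them.

Every remaining choice can be switched as in (3), giving a graph with $Z=k+2$. That graph and the ordered pair of new cut edges determine the original graph and the choice. Thus
$$
M(M-4k)\,\mathbb P(Z=k)\le(k+2)^2\,\mathbb P(Z=k+2).
$$
For $k+2\le M/6$, this gives $\mathbb P(Z=k)\le\frac1{12}\mathbb P(Z=k+2)\le e^{-2}\,\mathbb P(Z=k+2)$. Apply this $\lfloor M/24\rfloor$ times starting from each $k\le M/12$, and sum over $k$, to obtain $\mathbb P(Z\le M/12)\le e^{2-M/12}$. So the cut has no open edge with probability at most
$$
e^{2-M/12}+(1-p)^{M/12}\le9e^{-pM/12}.\qquad∎
$$

Take $s=\lceil\varepsilon n\rceil$, where $\varepsilon\to0$ and $\varepsilon pd\to\infty$. Then Theorem 1(b) holds with failure probability $\exp(-\Omega(\varepsilon pd\,n))$.
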